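\documentclass[10pt,reqno]{amsart}

\usepackage{a4wide}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,dsfont}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem*{mainthm}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\cst}{\ensuremath{\mathrm{C}^*}}
\newcommand{\I}{\mathds{1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
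\newcommand{\cT}{\mathcal{T}}
\newcommand{\C}{\mathrm{C}}
\newcommand{\Cr}{\mathrm{C}_{\mathrm{r}}}
\newcommand{\li}{L^\infty}
\DeclareMathOperator{\Pol}{Pol}
\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\Tr}{Tr}

\title{Compact quantum group structures on nuclear $\mathrm{C}^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an obstruction to nuclearity of the $\mathrm{C}^*$-algebra of a compact quantum group which needs neither a trace nor a bound on the modular data. If the algebra is nuclear and the dual of a discrete group $Q$ is a closed subgroup, then $Q$ has no non-elementary action on a hyperbolic space, and $Q$ is amenable whenever it is linear, or exact with rapid decay. The proof rests on a theorem valid for all compact matrix quantum groups: the part of $L^\infty(\mathbb{G})$ which is a factor of the Poisson boundary is a co-amenable quotient of $\mathbb{G}$ by a closed subgroup.
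\end{abstract}

\maketitle

\section*{Introduction}

Chirvasitu, Krajczok and So{\l}tan proved in \cite{cks} that a compact quantum group $\bG$ is co-amenable once $\C(\bG)$ is of type I. Behind this lies an older question: is nuclearity enough? For duals of discrete groups it is, by Lance's theorem \cite{lance}, and the answer remains positive for $\bG$ of Kac type \cite{ruan,tom1}. Outside the Kac class the question is open (see \cite{tom1,sv}). The general results available either assume a tracial state on $\Cr(\bG)$ or an equivariant form of injectivity \cite{nv,sv,crann}, or give estimates which weaken as the quantum dimensions move away from the classical ones \cite{bmt}.

A positive answer would imply that every closed subgroup of a compact quantum group with nuclear \cst-algebra is co-amenable. Even this is not a formal consequence of nuclearity. Suppose that the subgroup is the dual of a discrete group $Q$, so that $Q$ is a quotient of $\widehat{\bG}$. The surjection $\Pol(\bG)\to\bC Q$ need not extend to the reduced \cst-algebras, and it need not split. Thus $\cst_{\mathrm r}(Q)$ comes with no map to or from $\Cr(\bG)$. We prove the predicted conclusion for large classes of groups $Q$, with no restriction on $\bG$.

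\begin{mainthm}
Let $\bG$ be a compact quantum group such that $\C(\bG)$ is nuclear, or more generally such that $\Cr(\bG)$ has the weak expectation property. Let $Q$ be a discrete group whose dual is a closed subgroup of $\bG$.
\begin{enumerate}
\item If $Q$ is linear over some field, then it is amenable.
\item If $Q$ is exact and has the rapid decay property, then it is amenable.
\item $Q$ has no non-elementary isometric action on a separable geodesic hyperbolic space.
\end{enumerate}
\end{mainthm}

For instance, no nuclear \cst-algebra admits a compact quantum group structure having $\widehat{\bF_2}$ as a closed subgroup. We do not settle the general question. Remark \ref{re:left} records what is left of it.

In the Kac case one composes a conditional expectation with the Haar trace and obtains an invariant mean on $\widehat{\bG}$. Without the trace one obtains only a \emph{stationary} mean, and those always exist. Our point is that this stationary mean has a further property, which means on non-amenable groups often cannot have. Section \ref{se:prel} fixes the terminology. In Section \ref{se:bdry} we show that the elements of $\li(\bG)$ which can be recovered from the trajectory of a random walk on $\widehat{\bG}$ form a quotient $\li(\bL\backslash\bG)$, where the restriction map to $\bL$ is continuous in the reduced norms (Theorem \ref{th:factor}). We deduce that under the weak expectation property every action of $\widehat{\bG}$ has a stationary state with no non-trivial boundary factor (Theorem \ref{th:wep}). Section \ref{se:groups} derives the theorem above from this.

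Poisson boundaries of discrete quantum groups were introduced by Izumi \cite{izumi}. Their identification with quotients of $\bG$ in the co-amenable case, due in increasing generality to Izumi, Izumi--Neshveyev--Tuset, Tomatsu and Neshveyev--Yamashita \cite{izumi,int,tom2,ny}, is the closest precedent for Theorem \ref{th:factor}. Boundaries and stationary states have been applied to simplicity and traces of reduced \cst-algebras in \cite{vv,hk,kksv}, and co-amenable quotients are studied in \cite{kksv,ak}. Our boundary elements are a version of the asymptotic completeness of \cite{gkl}. The input on ordinary groups in Section \ref{se:groups} is known, and is credited there.

\section{Preliminaries}\label{se:prel}

We follow \cite{nt} for compact quantum groups and \cite{bo} for \cst-algebras. We write $h_{\bG}$ for the Haar state of $\bG$ and $\lambda$ for its GNS representation. Representations of $\bG$ are unitary and finite-dimensional. If $W$ is one and $\pi$ is a linear map on $\Pol(\bG)$, we abbreviate $(\id\otimes\pi)(W)$ to $\pi(W)$. For a state $\nu$ we put $\|x\|_\nu=\nu(x^*x)^{1/2}$.

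A representation $W$ comes with a positive invertible matrix $\rho_W$, which commutes with $\Mor(W,W)$ and satisfies
\begin{equation}\label{eq:rho}
S^2(W)=(\rho_W\otimes\I)W(\rho_W^{-1}\otimes\I),\qquad
\Tr(T\rho_W)=\Tr(T\rho_W^{-1})\quad\text{for }T\in\Mor(W,W).
\end{equation}
In an orthonormal basis in which $\rho_W$ is diagonal with entries $\rho_i$, we have
\begin{equation}\label{eq:kms}
h_{\bG}(yW_{ij})=\rho_i^{-1}\rho_j^{-1}\,h_{\bG}(W_{ij}\,y),\qquad y\in\li(\bG).
\end{equation}
These facts can be found in \cite[Sections 1.4 and 1.7]{nt}.

For a state $\psi$ on $\Pol(\bG)$, the map $(\psi\otimes\id)\circ\Delta$ extends to a contraction $C_\psi$ of $L^2(\bG)$, by the Kadison--Schwarz inequality and invariance of $h_{\bG}$. It acts on matrix elements by
\begin{equation}\label{eq:conv}
C_\psi W_{ij}=\sum_a\psi(W_{ia})W_{aj}.
\end{equation}

\subsection{Tempered subgroups}

A closed subgroup $\bH\subset\bG$ is given by a surjective Hopf $*$-homomorphism $r:\Pol(\bG)\to\Pol(\bH)$. We regard $h_{\bH}$ as a state on $\Pol(\bG)$ by composing it with $r$. Then $h_{\bH}(W)$ is the orthogonal projection onto the $\bH$-invariant vectors of $W$. By Tannaka--Krein duality, closed subgroups correspond to families of linear spaces of operators $\cM(W,W')\supset\Mor(W,W')$ which are stable under composition, adjoints and tensor products. The family attached to $\bH$ consists of the $\bH$-intertwiners. We let $\li(\bH\backslash\bG)$ denote the set of $y\in\li(\bG)$ which, as vectors of $L^2(\bG)$, are fixed by $C_{h_{\bH}}$.

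\begin{definition}
A closed subgroup $\bH\subset\bG$ is \emph{tempered} if $h_{\bH}$ extends to a state on $\Cr(\bG)$.
\end{definition}

By the GNS construction, this holds exactly when $r$ extends to a $*$-homomorphism $\Cr(\bG)\to\Cr(\bH)$. One also says that the quotient $\bH\backslash\bG$ is co-amenable \cite{kksv,ak}. A tempered subgroup of a tempered subgroup is tempered, and the trivial subgroup is tempered if and only if $\bG$ is co-amenable.

\begin{lemma}\label{le:minimal}
Every compact quantum group has a tempered subgroup $\bH$ which itself has no proper tempered subgroup.
\end{lemma}

\begin{proof}
Take a decreasing chain of tempered subgroups $\bH_i$. The unions of their increasing, finite-dimensional intertwiner spaces define a closed subgroup $\bH_\infty$, and $h_{\bH_i}\to h_{\bH_\infty}$ pointwise on $\Pol(\bG)$. Each $h_{\bH_i}$ has norm one for the reduced norm, hence so does the limit. Zorn's lemma now gives a minimal tempered subgroup, and by transitivity it has the required property.
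\end{proof}

The next lemma is a variant of the description of Hopf images by Ces\`aro limits in \cite{bfs}.

\begin{lemma}\label{le:cesaro}
Let $\varphi$ be a state on $\Cr(\bH)$ with GNS representation $\pi$ and cyclic vector $\xi$. Suppose that $\xi$ is separating for $\pi(\Cr(\bH))''$. Then there is a tempered subgroup $\bL\subset\bH$ such that $C_\varphi$ and $C_{h_{\bL}}$ have the same fixed vectors in $L^2(\bH)$.
\end{lemma}

\begin{proof}
For representations $W,W'$ of $\bH$ put
\[
\cM(W,W')=\bigl\{T\;\big|\;(T\otimes\I)\pi(W)=\pi(W')(T\otimes\I)\bigr\}.
\]
These spaces contain the intertwiners and are stable under composition, adjoints and tensor products. They therefore define a closed subgroup $\bL$.

A vector $\eta$ is fixed by the contraction $\varphi(W)$ if and only if the unitary $\pi(W)$ fixes $\eta\otimes\xi$. Since $\xi$ is separating, this is equivalent to $\pi(W)(\eta\otimes\I)=\eta\otimes\I$, that is, to $\bL$-invariance of $\eta$. By the mean ergodic theorem the Ces\`aro means of $\varphi(W)^k=\varphi^{*k}(W)$ converge to $h_{\bL}(W)$. The convolution powers $\varphi^{*k}$ are states on $\Cr(\bH)$, so $\bL$ is tempered. By \eqref{eq:conv}, the Ces\`aro means of $C_\varphi^k$ converge to $C_{h_{\bL}}$, which is therefore the projection onto the fixed vectors of $C_\varphi$.
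\end{proof}

\subsection{Stationary states and boundary elements}\label{subse:stat}

From here until the end of Section \ref{se:bdry}, $\bG$ is a compact \emph{matrix} quantum group. We fix a representation $U\in M_n\otimes\Pol(\bG)$ which is equivalent to its conjugate and whose entries generate $\Pol(\bG)$ as an algebra. We put
\[
d=\Tr(\rho_U),\qquad \omega=d^{-1}\Tr(\rho_U\,\cdot\,),\qquad \omega_k=\omega^{\otimes k}.
\]
The following concrete notion of an action is sufficient for our purposes.

\begin{definition}
A \emph{$\widehat{\bG}$-algebra} is a unital \cst-algebra $\cD\subset\cB(H)$ together with a unital $*$-representation $\theta:\Pol(\bG)\to\cB(H)$ such that
\[
\alpha_k(x)=\theta(U^{\otimes k})^*(\I\otimes x)\,\theta(U^{\otimes k})
\]
lies in $M_n^{\otimes k}\otimes\cD$ for all $x\in\cD$ and $k\ge1$. A state $\nu$ on $\cD$ is \emph{stationary} if $(\omega\otimes\nu)\circ\alpha_1=\nu$.
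\end{definition}

Note that $\alpha_{k+1}=(\id\otimes\alpha_1)\circ\alpha_k$, and that $\bigl((\omega\otimes\id)\circ\alpha_1\bigr)^k=(\omega_k\otimes\id)\circ\alpha_k$. Let $\nu$ be stationary. We extend $\alpha_k$ and $\nu$ normally to $\cD^{**}$ and set
\[
P^\nu_k=(\id\otimes\nu)\circ\alpha_k:\cD^{**}\longrightarrow M_n^{\otimes k}.
\]
Stationarity gives $(\id\otimes\omega)\circ P_{k+1}^\nu=P_k^\nu$ and $\omega_k\circ P_k^\nu=\nu$. By the Kadison--Schwarz inequality,
\begin{equation}\label{eq:mart}
\|P^\nu_k(x)\|_{\omega_k}\le\|P^\nu_{k+1}(x)\|_{\omega_{k+1}}\le\|x\|_\nu .
\end{equation}

\begin{definition}
An element $x\in\cD^{**}$ is a \emph{boundary element} for $\nu$ if $\lim_k\|P^\nu_k(x)\|_{\omega_k}=\|x\|_\nu$. It is \emph{constant} for $\nu$ if $\|x-\nu(x)\I\|_\nu=0$.
\end{definition}

The sequence $(P_k^\nu(x))_k$ is the martingale which defines the Poisson transform of $x$. Boundary elements are those on which this transform loses no norm. For a group acting on a stationary probability space, they are the functions that come from a factor of the Poisson boundary.

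\section{Boundaries and the weak expectation property}\label{se:bdry}

Let $\bH\subset\bG$ be a closed subgroup with restriction map $r$, and write $h=h_{\bH}$. We make $\li(\bH)$ into a $\widehat{\bG}$-algebra by taking $\theta=\lambda\circ r$. Thus $\alpha_1$ is conjugation by the representation $V=r(U)$ of $\bH$.

\begin{theorem}\label{th:factor}
The Haar state $h$ on $\li(\bH)$ is stationary. There is a closed subgroup $\bL\subset\bH$, tempered in $\bH$, such that the elements of $\li(\bH)$ which are boundary elements for $h$ are exactly those of $\li(\bL\backslash\bH)$.
\end{theorem}

The proof requires some preparation. Since $r$ commutes with the antipodes, \eqref{eq:rho} shows that $z=\rho_V^{-1}\rho_U$ belongs to $\Mor(V,V)$. Hence $z$ commutes with $\rho_V$, and is positive and invertible. By \eqref{eq:rho} again, $\Tr(z\rho_V^{-1})=\Tr(z\rho_V)=d$, so
\[
\check\omega=d^{-1}\Tr(z\rho_V^{-1}\,\cdot\,)
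\]
is a faithful state on $M_n$. Let $W=(\id\otimes\Delta)(V)=V_{12}V_{13}$. We define normal unital completely positive maps on $\li(\bH)$ and on $\li(\bH)\,\overline\otimes\,\li(\bH)$, respectively, by
\[
\check\Phi(x)=(\check\omega\otimes\id)\bigl(V^*(\I\otimes x)V\bigr),\qquad
\Theta(Z)=(\omega\otimes\id\otimes\id)\bigl(W^*(\I\otimes Z)W\bigr).
\]
The following identity says that $\Theta$ preserves independence from the Haar state, at the price of replacing $\omega$ by $\check\omega$ on the first leg.

\begin{lemma}\label{le:product}
For every normal state $\psi$ on $\li(\bH)$ we have $(\psi\otimes h)\circ\Theta=(\psi\circ\check\Phi)\otimes h$.
\end{lemma}

\begin{proof}
Choose an orthonormal basis in which $\rho_V$ and $z$ are diagonal, with entries $\rho_i$ and $z_i$. As $z$ is an intertwiner, $V_{bj}=0$ unless $z_b=z_j$. For $y\in\li(\bH)$, formula \eqref{eq:kms} and unitarity of $V$ give
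\[
\sum_j z_j\rho_j\,h(V_{aj}^*\,y\,V_{bj})
=z_b\rho_b^{-1}\sum_j h(V_{bj}V_{aj}^*\,y)
=\delta_{ab}\,z_b\rho_b^{-1}\,h(y).
\]
Since $W_{ij}=\sum_aV_{ia}\otimes V_{aj}$, we obtain
\begin{align*}
(\id\otimes h)\Theta(x\otimes y)
&=\frac1d\sum_{i,a,b}V_{ia}^*\,x\,V_{ib}\sum_j z_j\rho_j\,h(V_{aj}^*\,y\,V_{bj})\\
&=\frac{h(y)}d\sum_{i,a}z_a\rho_a^{-1}\,V_{ia}^*\,x\,V_{ia}
=h(y)\,\check\Phi(x).
\end{align*}
The claim follows by normality.
\end{proof}

We have $\Theta(\I\otimes y)=\I\otimes(\omega\otimes\id)\alpha_1(y)$, so the lemma shows in particular that $h$ is stationary. Write $P_k=P^h_k$ and $\varphi_k=h\circ\check\Phi^k$. The next lemma identifies $P_k^*P_k$ as a convolution operator.

\begin{lemma}\label{le:gram}
For $y\in\li(\bH)$ and $k\geq1$ we have $\|P_k(y)\|_{\omega_k}^2=\langle C_{\varphi_k}y,y\rangle$, where the inner product is that of $L^2(\bH)$.
\end{lemma}

\begin{proof}
Put $Z=(\I\otimes y^*)\Delta(y)$ and $W_k=(\id\otimes\Delta)(V^{\otimes k})=V^{\otimes k}_{12}V^{\otimes k}_{13}$. By Lemma \ref{le:product},
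\[
\langle C_{\varphi_k}y,y\rangle=(\varphi_k\otimes h)(Z)=(h\otimes h)\bigl(\Theta^k(Z)\bigr)
=(\omega_k\otimes h\otimes h)\bigl(W_k^*(\I\otimes Z)W_k\bigr).
\]
Conjugating the two factors of $Z$ separately, we get
\[
W_k^*(\I\otimes Z)W_k=\alpha_k(y^*)_{13}\,(\id\otimes\Delta)\bigl(\alpha_k(y)\bigr).
\]
Apply $h$ to the middle leg. The first factor does not involve that leg, and $(h\otimes\id)\circ\Delta=h(\cdot)\I$, so the result is $\alpha_k(y^*)(P_k(y)\otimes\I)$. Applying $h$ to the last leg now gives $P_k(y)^*P_k(y)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:factor}]
By Lemma \ref{le:gram} and \eqref{eq:mart}, the contractions $C_{\varphi_k}$ form an increasing sequence of positive operators, so they converge strongly. By \eqref{eq:conv} the states $\varphi_k$ converge pointwise on $\Pol(\bH)$, and therefore on $\Cr(\bH)$. Let $\varphi$ be the limit state. Then $C_{\varphi_k}\to C_\varphi$, so
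\[
\lim_k\|P_k(y)\|^2_{\omega_k}=\langle C_\varphi y,y\rangle,\qquad y\in\li(\bH).
\]
As $C_\varphi$ is a contraction, $y$ is a boundary element if and only if $C_\varphi y=y$.

It remains to check that Lemma \ref{le:cesaro} applies to $\varphi$. Let $(\pi,\xi)$ be its GNS representation, and let $p\in\pi(\Cr(\bH))''$ be the support projection of the vector state of $\xi$. We have $\varphi\circ\check\Phi=\varphi$ on $\Cr(\bH)$. In the basis used in Lemma \ref{le:product}, this reads
\[
\langle x\xi,\xi\rangle=\frac1d\sum_{i,j}z_j\rho_j^{-1}\bigl\langle x\,\pi(V_{ij})\xi,\pi(V_{ij})\xi\bigr\rangle,
\]
first for $x\in\pi(\Cr(\bH))$ and then for $x$ in its weak closure. Take $x=\I-p$. The left side vanishes and all the weights are positive, so $(\I-p)\pi(V_{ij})\xi=0$. The range of $p$ is the closure of $\pi(\Cr(\bH))'\xi$, hence $(\I-p)\pi(V_{ij})p=0$ for all $i,j$. The entries of $V$ generate $\Pol(\bH)$ as an algebra, so the range of $p$ is invariant under $\pi$. It contains the cyclic vector $\xi$, and thus $p=\I$. This means that $\xi$ is separating, and Lemma \ref{le:cesaro} provides $\bL$.
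\end{proof}

Recall that a unital \cst-algebra $\mathcal{A}$ has the \emph{weak expectation property} (WEP) if for every faithful unital representation $\mathcal{A}\subset\cB(H)$ the inclusion $\mathcal{A}\to\mathcal{A}^{**}$ extends to a unital completely positive map $\cB(H)\to\mathcal{A}^{**}$ (see \cite[Section 3.6]{bo}). Nuclear \cst-algebras have the WEP, and nuclearity passes to quotients. Hence $\Cr(\bG)$ has the WEP as soon as any completion $\C(\bG)$ is nuclear.

\begin{theorem}\label{th:wep}
Suppose that one of the following holds:
\begin{enumerate}
\item $\Cr(\bG)$ has the WEP;
\item $\li(\bG)$ is injective and $\bG$ has no proper tempered subgroup.
\end{enumerate}
Then every $\widehat{\bG}$-algebra has a stationary state for which all boundary elements are constant.
\end{theorem}

\begin{proof}
Let $(\cD,\theta)$ be a $\widehat{\bG}$-algebra on a Hilbert space $H$. By Fell absorption, the representation $\tilde\theta=(\lambda\otimes\theta)\circ\Delta$ of $\Pol(\bG)$ on $L^2(\bG)\otimes H$ is a multiple of $\lambda$. It therefore extends to a faithful representation of $\Cr(\bG)$. From $\tilde\theta(U^{\otimes k})=\lambda(U^{\otimes k})_{12}\,\theta(U^{\otimes k})_{13}$ we see that
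\begin{equation}\label{eq:cov}
\tilde\theta(U^{\otimes k})^*(\I\otimes\I\otimes x)\,\tilde\theta(U^{\otimes k})=\alpha_k(x)_{13},\qquad x\in\cD.
\end{equation}

Let $\bH\subset\bG$ be as in Lemma \ref{le:minimal}, with restriction map $r$ and Haar state $h$. We claim that there is a unital completely positive map
\[
E:\cB(L^2(\bG)\otimes H)\longrightarrow\li(\bH)\quad\text{with}\quad E\circ\tilde\theta=\lambda\circ r .
\]
In case (1), compose the map given by the WEP with the normal extension to $\Cr(\bG)^{**}$ of the homomorphism $\Cr(\bG)\to\Cr(\bH)\subset\li(\bH)$. In case (2) we have $\bH=\bG$, and $E$ exists by injectivity.

Put $\Psi(x)=E(\I\otimes x)$ for $x\in\cD$. The range of $\tilde\theta$ lies in the multiplicative domain of $E$, so \eqref{eq:cov} yields
\[
(\id\otimes\Psi)\circ\alpha_k=\alpha_k\circ\Psi .
\]
This persists for the normal extension $\Psi:\cD^{**}\to\li(\bH)$. Consequently $\nu=h\circ\Psi$ is stationary and $P_k^\nu=P_k^h\circ\Psi$.

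Now let $x$ be a boundary element for $\nu$. By \eqref{eq:mart} and the Kadison--Schwarz inequality,
\[
\|x\|_\nu=\lim_k\bigl\|P^h_k(\Psi(x))\bigr\|_{\omega_k}\le\|\Psi(x)\|_h\le\|x\|_\nu .
\]
Thus $\Psi(x)$ is a boundary element for $h$, and $\|\Psi(x)\|_h=\|x\|_\nu$. Since $\bH$ has no proper tempered subgroup, Theorem \ref{th:factor} forces $\Psi(x)$ to be a scalar, necessarily $\nu(x)\I$. Hence $\|x\|_\nu=|\nu(x)|$, which says that $x$ is constant.
\end{proof}

\begin{remark}
In case (1) the proof uses the weak expectation in the regular representation of $\bH$, which is in general not the regular representation of $\bG$. This is where the \cst-algebraic hypothesis gives more than injectivity of $\li(\bG)$.
\end{remark}

\section{Duals of discrete groups as subgroups}\label{se:groups}

In this section $\mu$ is a finitely supported probability measure on a group $Q$, whose support is symmetric and generates $Q$. The measure itself need not be symmetric. Let $g_1,g_2,\dotsc$ be independent with law $\mu$, and put $w_k=g_1\dotsm g_k$.

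Let $Y$ be a compact metrizable $Q$-space and $\nu$ a $\mu$-stationary probability measure on it, so that $\sum_g\mu(g)\,g\nu=\nu$. For a bounded Borel function $f$ on $Y$, the random variables
\[
M_k(f)=\int_Yf(w_ky)\,d\nu(y)
\]
form a bounded martingale, with limit $M_\infty(f)$. We call $f$ a \emph{boundary function} for $\nu$ if $\bE|M_\infty(f)|^2=\int|f|^2\,d\nu$. An isometric action on a hyperbolic space is \emph{non-elementary} if the group contains two loxodromic elements with disjoint pairs of fixed points.

The next proposition collects facts from the boundary theory of groups in the form we need. The argument in case (c) follows one that we recall from work of Anderson-Sackaney, de Laat, Samei and Wiersma on entropy and rapid decay.

\begin{proposition}\label{pr:groups}
Suppose that the finitely generated group $Q$
\begin{enumerate}
\item[(a)] has a non-elementary action on a separable geodesic hyperbolic space, or
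\item[(b)] is linear and non-amenable, or
\item[(c)] is exact and non-amenable, and has the rapid decay property.
\end{enumerate}
Then there is a compact metrizable $Q$-space $Y$ on which every $\mu$-stationary probability measure has a boundary function that is not almost everywhere constant.
\end{proposition}

\begin{proof}
(a) Let $X$ be the hyperbolic space and $Y$ its horofunction compactification. We use the following results of Maher and Tiozzo \cite[Theorem 1.1 and Sections 3--4]{mt}. There is an invariant Borel set $Y_\infty\subset Y$ which carries every $\mu$-stationary measure, and there is an equivariant Borel map $p:Y_\infty\to\partial X$. The orbit $w_kx_0$ converges almost surely to a point $\zeta\in\partial X$. The law $\nu_0$ of $\zeta$ is non-atomic and is the only $\mu$-stationary measure on $\partial X$.

Choose a Borel set $B\subset\partial X$ with $0<\nu_0(B)<1$, and let $f$ be the indicator function of $p^{-1}(B)$. If $\nu$ is stationary then $p_*\nu=\nu_0$, so $M_k(f)=\bP(\zeta\in B\mid g_1,\dotsc,g_k)$. Hence $M_\infty(f)$ is the indicator of the event $\{\zeta\in B\}$, and $f$ is a non-constant boundary function.

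\smallskip
(b) The group $Q$ is not virtually solvable. By the proof of the Tits alternative \cite{tits}, some finite index subgroup $Q_0$ acts by projective transformations on a projective space $Z$ of positive dimension over a local field, strongly irreducibly and with a proximal element. Let $\tau_1<\tau_2<\dotsb$ be the times at which $w_k\in Q_0$. The sequence $(w_{\tau_l})_l$ is a random walk on $Q_0$, and the support of its step law $\mu_0$ generates $Q_0$ as a semigroup. By Furstenberg's theorem \cite[Lemma 4.6 and Proposition 4.7]{bq}, there is a unique $\mu_0$-stationary measure $\nu_0$ on $Z$, it is non-atomic, and $w_{\tau_l}\nu_0$ converges almost surely to a Dirac mass $\delta_\zeta$. The point $\zeta$ has law $\nu_0$.

Let $Y$ be the space of maps $\eta:Q\to Z$ with $\eta(g_0g)=g_0\eta(g)$ for $g_0\in Q_0$, on which $Q$ acts by right translation. It is a finite power of $Z$, and the map $p(\eta)=\eta(e)$ is $Q_0$-equivariant. A $\mu$-stationary measure $\nu$ on $Y$ is $\mu_0$-stationary by optional stopping, so $p_*\nu=\nu_0$. Take a continuous function $F$ on $Z$ which is not $\nu_0$-almost everywhere constant, and put $f=F\circ p$. Then $M_\infty(f)=\lim_lM_{\tau_l}(f)=F(\zeta)$, so $f$ is as required.

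\smallskip
(c) By exactness there is a compact metrizable space $Y$ with an amenable action of $Q$ \cite[Section 5.1]{bo}. A stationary measure $\nu$ on $Y$ is quasi-invariant. Since the full and reduced crossed products coincide, the Koopman representation on $L^2(Y,\nu)$ is weakly contained in the regular representation. Put
\[
\Xi(g)=\int_Y\Bigl(\frac{dg\nu}{d\nu}\Bigr)^{1/2}d\nu,
\]
and let $F_k$ be the restriction of $\Xi$ to the support of $\mu^{*k}$. As $\Xi$ is a matrix coefficient of the Koopman representation at a unit vector, rapid decay gives a polynomial $R$ with
\[
\|F_k\|_2^2\le\|\lambda(F_k)\|\le R(k)\|F_k\|_2 .
\]
So $\|F_k\|_2\le R(k)$.

Consider the Furstenberg entropy $h_\mu(\nu)=\sum_g\mu(g)\int\log\frac{dg\nu}{d\nu}\,dg\nu$, which satisfies $h_{\mu^{*k}}(\nu)=k\,h_\mu(\nu)$. Jensen's inequality followed by Gibbs' inequality gives
\[
k\,h_\mu(\nu)\ge-\sum_g\mu^{*k}(g)\log\Xi(g)^2\ge H(\mu^{*k})-\log\|F_k\|_2^2,
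\]
where $H$ is the Shannon entropy. Hence $h_\mu(\nu)\ge h(\mu):=\lim_kH(\mu^{*k})/k$. By \cite{kv}, $h(\mu)$ equals the mutual information $I(g_1;\cT)$, where $\cT$ is the tail $\sigma$-algebra of $(w_k)$, and it is positive because $Q$ is not amenable.

The measures $w_k\nu$ converge almost surely to a $\cT$-measurable random measure. Given the whole walk, choose $y\in Y$ according to this limit. Then $y$ has law $\nu$, and its law given $g_1,\dotsc,g_k$ is $w_k\nu$. In particular $I(g_1;y)=h_\mu(\nu)$. Moreover $y$ and $g_1$ are conditionally independent given $\cT$, so
\[
I(g_1;\cT)=I(g_1;y)+I(g_1;\cT\mid y).
\]
The last term must therefore vanish. It follows that for $g$ in the support of $\mu$ the bounded function $f_g=\mu(g)\frac{dg\nu}{d\nu}$ satisfies
\[
f_g(y)=\bP(g_1=g\mid y)=\bP(g_1=g\mid y,\cT)=\bP(g_1=g\mid\cT)
\]
almost surely. Thus $f_g(y)$ is a function of the walk, and $M_k(f_g)=\bE(f_g(y)\mid g_1,\dotsc,g_k)$ converges to it. So every $f_g$ is a boundary function. They are not all constant, since $I(g_1;y)>0$.
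\end{proof}

\begin{proposition}\label{pr:matrix}
Let $\bG$ be a compact matrix quantum group satisfying (1) or (2) of Theorem \ref{th:wep}, and let $\widehat Q$ be a closed subgroup of $\bG$. Then $Q$ satisfies none of the conditions (a), (b), (c) of Proposition \ref{pr:groups}.
\end{proposition}

\begin{proof}
Choose $U$ and $\omega$ as in \S\ref{subse:stat}. The restriction map $r:\Pol(\bG)\to\bC Q$ sends $U$ to a finite sum $\sum_gE_g\otimes g$, where the $E_g$ are mutually orthogonal projections with sum $\I$. Put $\mu(g)=\omega(E_g)$. Since $\omega$ is faithful, the support of $\mu$ is $\{g\mid E_g\ne0\}$. It is symmetric because $U$ is equivalent to its conjugate, and it generates $Q$ because $r$ is onto.

Suppose that one of (a), (b), (c) holds, and let $Y$ be the space provided by Proposition \ref{pr:groups}. Represent $\cD=\C(Y)$ on $\ell^2(Y)$ by multiplication operators, and let $\theta$ be the composition of $r$ with the permutation representation of $Q$ on $\ell^2(Y)$. This makes $\cD$ a $\widehat{\bG}$-algebra, with
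\[
\alpha_k(f)=\sum_{s_1,\dotsc,s_k\in Q}E_{s_1}\otimes\dotsm\otimes E_{s_k}\otimes f(s_1\dotsm s_k\,\cdot\,).
\]
The same formula holds for bounded Borel functions $f$, viewed as elements of $\cD^{**}$. The stationary states on $\cD$ are therefore the $\mu$-stationary measures, and for such a measure $\nu$ we have
\[
\|P_k^\nu(f)\|^2_{\omega_k}=\bE|M_k(f)|^2 .
\]
So boundary functions are boundary elements. Every stationary state on $\cD$ thus has a non-constant boundary element, which contradicts Theorem \ref{th:wep}.
\end{proof}

\begin{proof}[Proof of the theorem stated in the Introduction]
Now $\bG$ is an arbitrary compact quantum group such that $\Cr(\bG)$ has the WEP. Suppose that one of the three assertions fails. Non-amenability and the existence of two independent loxodromic elements are each witnessed by a finite subset of $Q$. Linearity, exactness and rapid decay pass to finitely generated subgroups. Hence there is a finite set $F\subset Q$ such that every finitely generated subgroup containing $F$ satisfies (a), (b) or (c).

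Choose a representation $U$ of $\bG$, equivalent to its conjugate, whose restriction to $\widehat Q$ contains all elements of $F$. Its entries generate the Hopf $*$-algebra of a compact matrix quantum group $\bG'$. There is a conditional expectation of $\Cr(\bG)$ onto $\Cr(\bG')$ \cite{verg}, so $\Cr(\bG')$ has the WEP. The image of $\Pol(\bG')$ in $\bC Q$ is the group algebra of a finitely generated subgroup $Q'\supset F$, and $\widehat{Q'}$ is a closed subgroup of $\bG'$. This contradicts Proposition \ref{pr:matrix}.
\end{proof}

The obstruction is inherited by every quantum group containing a given one, however the larger one is built and whatever its scaling group is.

\begin{corollary}
Let $\bG$ be a compact quantum group with a closed subgroup isomorphic to one of the following:
\begin{itemize}
\item the dual of an acylindrically hyperbolic group or of a non-amenable linear group;
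\item $\mathrm{U}^+_F$ with $F\in\mathrm{GL}_N(\bC)$ and $N\ge2$;
\item $\mathrm{O}^+_F$ with $F\in\mathrm{GL}_N(\bC)$, $F\overline F=\pm\I$ and $N\ge3$;
\item $\mathrm{S}_N^+$ with $N\ge5$.
\end{itemize}
Then $\Cr(\bG)$ does not have the WEP, and no \cst-completion of $\Pol(\bG)$ is nuclear.
\end{corollary}

\begin{proof}
The first case is part of the theorem, and we reduce the others to it. For $\mathrm{U}_F^+$ we may take $F$ diagonal. Setting the off-diagonal generators to zero then exhibits $\widehat{\bF_N}$ as a closed subgroup. For $\mathrm{O}_F^+$ we may take $F$ in the monomial normal form of \cite[Section 5]{brv}. The same operation gives the dual of $\bZ^{*a}*\bZ_2^{*b}$ with $2a+b=N$. Finally, $\mathrm{S}_N^+$ contains the dual of $\bZ_2*\bZ_3$ as a block-diagonal subgroup. All these groups are virtually free and non-amenable.
\end{proof}

\begin{remark}\label{re:left}
Suppose that nuclearity does not imply co-amenability. Co-amenability can be tested on the matrix quotients $\bG'$ used above, so there is a counterexample which is a compact matrix quantum group. Replacing it by the subgroup from Lemma \ref{le:minimal}, we may assume that it has no proper tempered subgroup. By \cite{tom1} it is not of Kac type, and by Proposition \ref{pr:matrix} its dual has no quotient group of type (a), (b) or (c).

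To exclude such an example it would suffice, by Theorem \ref{th:wep}, to find one $\widehat{\bG}$-algebra on which every stationary state has a non-constant boundary element. We do not know how to do this in general. The difficulty is that Lemma \ref{le:product} ties the random walk to the weights $\rho_U$, so it cannot be chosen freely.
\end{remark}

\end{document}
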